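\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}

\begin{document}

\centerline{\LARGE \bf Algebraic supergroups of classical type}
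\medskip
\centerline{\LARGE \bf in characteristic two}
\vskip35pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify, up to purely even normal subgroups, the simple algebraic supergroups with reductive even part over an algebraically closed field of characteristic two. The list contains supergroups attached to $E_6$, $E_7$, $E_8$, a queer supergroup for each irreducible root system other than $A_1$ and $B_n$, a single one-parameter family, and a sporadic supergroup of dimension $15|16$ whose odd part is not completely reducible. We deduce which complex simple Lie superalgebras of classical type have an integral model that stays simple at the prime $2$.
\end{abstract}

\section{Introduction}

Fioresi and Gavarini \cite{fg1} carried Chevalley's construction over to the complex Lie superalgebras of classical type. Their supergroups are defined over $\Z$, hence in every characteristic. In \cite{fg2} they turned to uniqueness, in characteristic different from $2$ and $3$, assuming that the Lie superalgebra is a form of a complex one. For ordinary groups, Chevalley's classification needs neither restriction.

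\smallskip

This leads to the {\sl classification} problem: ``which are the simple supergroups with reductive even part, when nothing is assumed on the origin of their Lie superalgebra''? We solve it in characteristic two. The answer is the table in \S\ref{constr}, and it is far from Kac's list \cite{ka}. Every inner symmetric pair of simply laced type and rank at least two gives a simple supergroup, and there are queer supergroups of all exceptional types. Apart from one family, a simple adjoint supergroup is determined by its even subgroup and the action of the latter on the odd part. This action is completely reducible with exactly one exception, of dimension $15|16$.

\smallskip

In characteristic zero the problem is settled by \cite{ka}; see also \cite{se}. Almost-simple supergroups in odd characteristic are studied in \cite{bz}, and supergroups with small reductive even part in \cite{zu}. In characteristic two, the closest earlier results concern Lie superalgebras. Those with an indecomposable Cartan matrix are classified in \cite{bgl}. By \cite{blls}, every simple one arises from a simple Lie algebra, through a $\Z_2$--grading or through ``queerification''. This does not yield a list, because the simple Lie algebras of characteristic two are not classified. Our constructions (a) and (d) are the group versions of these two procedures, and the Lie superalgebras behind rows 1--10 of the table are essentially found in \cite{bgl,blls}. What is new is the completeness of the table and, to our knowledge, the supergroup in row 11. We make no claim that its underlying Lie algebra is new.

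\smallskip

The proof goes as follows. A supergroup amounts to a group $H$, an $H$--module $V$ and a quadratic map $q:V\to\Lie(H)$. We first show that, in the simple case, $q$ vanishes on every proper submodule of $V$. Then we study the bracket $t$ of a highest and a lowest weight vector. The Jacobi identity forces each weight that does not vanish on $t$ to differ by a root from one of these two extreme weights. This condition lives in the character lattice, not in its reduction modulo $2$, and it is strong enough to determine $V$. The use of filtrations, prolongations and extreme vectors goes back to \cite{ka}, and similar estimates on weights are used for holonomy groups in \cite{sc}. No classification of modular Lie algebras or superalgebras is needed.

\smallskip

In the last subsection we apply the result to supergroups over $\Z$. Supergroups with non-reductive even part, such as those of Cartan type in \cite{ga1}, are not treated here.

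\section{Simple supergroups in characteristic two}

In this section we fix the terminology and construct the supergroups of our list. The field $k$ is algebraically closed of characteristic $2$.

\subsection{Definition of simple supergroups}

Supergroups are affine and of finite type. As in \cite{fg1,fg2}, odd elements of commutative superalgebras have square zero, so that $\Lie(G)$ carries a squaring map $q:\Lie(G)_1\to\Lie(G)_0$. The theory of super Harish-Chandra pairs reads as follows.

\begin{theorem}[\cite{ga2,ms}] \label{hc}
The functor $G\mapsto(G_0,\Lie(G)_1,q)$ is an equivalence from supergroups with smooth even part to triples $(H,V,q)$, where $H$ is a linear algebraic group, $V$ is a finite dimensional $H$--module, and $q:V\to\fh:=\Lie(H)$ is an equivariant quadratic map with $q(v)v=0$ for all $v\in V$.
\end{theorem}

We identify $G$ with its triple and put $[u,v]:=q(u+v)+q(u)+q(v)$. Polarizing $q(v)v=0$ and differentiating the equivariance, we get
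\begin{equation}\label{jac}
q(u)v=[u,v]u,\qquad [u,v]w=[v,w]u+[u,w]v,\qquad [Av,v]=[A,q(v)]
\end{equation}
for $u,v,w\in V$ and $A\in\fh$. In particular $\fg:=\fh\oplus V$ is also an ordinary Lie algebra. Multiplying $q$ by a non-zero scalar gives an isomorphic supergroup.

\begin{definition}
We say that $G$ is {\it of classical type} (or quasireductive) if $H$ is connected and reductive. An {\it ideal} of $V$ is an $H$--submodule $U$ with $[U,V]V\subseteq U$. We call $G$ {\it simple} if $[V,V]V\ne0$ and the only ideals are $0$ and $V$. We call $G$ {\it adjoint} if $H\to\GL(V)$ is a closed embedding.
\end{definition}

The ideals are exactly the odd parts of the Lie superalgebras of the normal subsupergroup schemes. Indeed, such an odd part is clearly an ideal. Conversely, given an ideal $U$, let $\overline H$ be the image of $H$ in $\GL(V/U)$. By \eqref{jac}, $q$ descends to $V/U$, and the kernel of $G\to(\overline H,V/U,q)$ has odd part $U$. So the condition on ideals says that every normal subsupergroup scheme is purely even or has the same odd part as $G$. If $V\neq0$ and $\Lie(G)$ is simple, then $G$ is simple. Taking $U=0$, we see that a simple $G$ has a simple adjoint quotient with purely even kernel.

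\medskip

Let $H$ be connected and reductive. Fix a maximal torus $T$, with Lie algebra $\ft$, and opposite Borel subgroups $B,B^-$. We write $\Phi$ for the root system, $Q$ for the root lattice and $w_0$ for the longest element of the Weyl group. Simple roots $\al_i$ and fundamental weights $\om_i$ are numbered as in \cite{bo}. For $\al>0$ we have root vectors $e_\al,f_\al$ of weights $\pm\al$, and $f_i:=f_{\al_i}$. A {\it factor} is an irreducible component of $\Phi$. All roots of a simply laced factor count as short, and short roots have norm $(\al,\al)=2$.

The simple module of highest weight $\la$ is $L(\la)$, and $\la_i:=\langle\la,\al_i^\vee\rangle$. We say that $\la$ is {\it restricted} if all $\la_i\in\{0,1\}$. In that case we set
$$ J:=\{\,i \mid \la_i=1\,\},\qquad \deg\big({\textstyle\sum_i} n_i\al_i\big):={\textstyle\sum_{i\in J}}\,n_i,\qquad N:=\deg(\la-w_0\la), $$
and we call $\deg(\la-\nu)$ the {\it level} of a weight $\nu$. When we take the norm of $\la$, or say that $\la$ is a root or is minuscule (on every factor), we mean its restriction to the derived group.

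\begin{lemma}\label{gen}
Let $M,M'$ be $H$--modules generated by a $B$--eigenvector $x$ and a $B^-$--eigenvector $y$ respectively. Let $q$ be an equivariant quadratic map from $V$ to some $H$--module. Assume that either $V=M=M'$, or $V=M\oplus M'$ and $q(M)=q(M')=0$. Then $q$ is determined by $q(x)$ and $t:=[x,y]$, and its values lie in the submodule that they generate. If $t=0$, then $[V,V]=0$.
\end{lemma}

\begin{proof}
The orbit of $(B,B^-)$ is dense in $H/B\times H/B^-$, so $x\otimes y$ generates $M\otimes M'$. Moreover, a quadratic map is determined by its polarization and its values on a spanning set.
\end{proof}

\subsection{Construction of the simple supergroups}\label{constr}

In the following table $H$ is the {\sl image in $\GL(V)$} of the group displayed. Boldface numbers are minuscule modules of that dimension, and $^{[r]}$ is the $r$--th Frobenius twist. A factor $\Gm$ acts on $M$ by scalars.

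\begin{center}\small
\begin{tabular}{r|p{7.1cm}|p{4.9cm}}
 & group & $V$\\ \hline
1 & $\GL_m\times\GL_n$ with $m\ge n\ge1$, $m\ge2$, $(m,n)\ne(2,2)$; also $\SL_m\times\SL_n$ if $(m+n)/\gcd(m,n)$ is even & $M\oplus M^*$, \ $M=k^m\otimes k^n$\\
2 & $\GL_n$ or $\SL_n$, \ $n\ge5$ & $M\oplus M^*$, \ $M=\bigwedge^2k^n$\\
3 & $\Spin_{10}\times\Gm$; \ $E_6\times\Gm$; \ $E_6$ & $M\oplus M^*$, \ $M=\mathbf{16};\ \mathbf{27};\ \mathbf{27}$\\
4 & $H'\times\SL_2$, \ $H'=\SL_6;\ \Spin_{12};\ E_7;\ \Spin_7$ & $M\otimes\mathbf2$, \ $M=\mathbf{20};\ \mathbf{32};\ \mathbf{56};\ \mathbf8$\\
5 & $\SL_8$; \ $\Spin_{16}$; \ $\Spin_9$ & $\mathbf{70};\ \mathbf{128};\ \mathbf{16}$\\
6 & $H'\times H''$, \ $H'\in\mathcal S_m$, $H''\in\mathcal S_n$, \ $m\ge2$, $n\ge1$ & $k^{2m}\otimes k^{2n}$\\
7 & $\SL_2\times\SL_2\times\SL_2$ \ (one parameter) & $\mathbf2\otimes\mathbf2\otimes\mathbf2$\\
8 & $\SL_2\times\SL_2$ & $(\mathbf2\otimes\mathbf2^{[r]})\otimes\mathbf2$, \ $r\ge1$\\
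9 & simple, not of type $A_1$ or $B_n$ $(n\geq 2)$ & $L(\theta)$\\
10 & $\Sp_{2n}$, \ $n\ge1$ & $k^{2n}$\\
11 & $\SL_4$ & $k^4\otimes k^4$
\end{tabular}
\end{center}

Here $\mathcal S_n$ consists of the subgroups $\Sp_{2n}$ and $\SO_{2n}$ of $\Sp_{2n}$, together with $G_2$ if $n=3$ and the trivial group if $n=1$. In row 9, $\theta$ is the highest short root, except for $G_2$, where it is the highest root.

\smallskip

We now define $q$. In each case $x$ is a highest weight vector, of weight $\la$, $y$ is a lowest weight vector, of weight $-\la$, and $t=[x,y]$.

\medskip

{\it (a) Rows 1--5.} Let $K$ be an adjoint simple group. Choose a simple root with coefficient $1$ or $2$ in the highest root. The parity of its coefficient gives a grading $\Lie(K)=\fh\oplus V$, where $\fh$ is the Lie algebra of a reductive subgroup. Put $q(v):=v^{[2]}$, so that $q(v)v=[v,[v,v]]=0$. Coefficient $1$ in types $A$, $D$, $E_6$, $E_7$ gives the groups with a central torus in rows 1--3. Coefficient $2$ gives rows 4 and 5, from
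$$ A_5A_1\subset E_6,\qquad D_6A_1,\ A_7\subset E_7,\qquad E_7A_1,\ D_8\subset E_8,\qquad B_4\subset F_4 . $$
In the last case $q(V)$ involves only $\ft$ and short root spaces, so we may also pass to the subgroup $B_3B_1\subset B_4$ (see (A2) in the Appendix). In all cases $t$ is the coroot of $\la$, so $\la(t)=0$ and $\al_i(t)=\la_i$.

In rows 1--3, by Lemma \ref{gen}, we may replace $H$ by its derived group if and only if $t$ lies in the Lie algebra of the latter. The character lattice of the derived group is generated by $Q$ and $\la$, with one relation $d\la=\sum n_i\al_i$, where $d$ is the order of $\la$ modulo $Q$. So the condition is that $\sum n_i\la_i=d\,(\la,\la)$ be even. In row 1 this number is congruent to $(m+n)/\gcd(m,n)$. It is even in row 2, and it equals $5$ for $\mathbf{16}$ and $4$ for $\mathbf{27}$.

\medskip

{\it (b) Row 6.} Let $k^{2m}\oplus k^{2n}$ be an orthogonal sum of symplectic spaces, and let $u\wedge a$ be the operator $z\mapsto\langle u,z\rangle a+\langle a,z\rangle u$. The map $u\otimes a\mapsto u\wedge a$ identifies $V$ with the off-diagonal part of $\mathfrak{sp}_{2m+2n}$. Let $q$ be the square of operators. Then
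$$ q(u\otimes a)=0,\qquad [u\otimes a,v\otimes b]=\langle a,b\rangle\,u\wedge v+\langle u,v\rangle\,a\wedge b . $$
Hence $t$ acts on $V$ as $p'\otimes1+1\otimes p''$, where $p'$ and $p''$ are the projections that kill the highest and the lowest weight vector and fix the other weight vectors. Such a projection lies in the Lie algebra of each group in $\mathcal S_n$. For $G_2$ it is the element of $\ft$ with $\al_1=1$, $\al_2=0$, and for $n=1$ it is zero. By Lemma \ref{gen}, $q(V)\subseteq\fh$.

\medskip

{\it (c) Rows 7 and 8.} For $\SO_4\times\Sp_2$, construction (b) gives a map $q$ on $\mathbf2\otimes\mathbf2\otimes\mathbf2$ for which the numbers $c_i:=\al_i(t)$ are $(1,1,0)$. The conditions on $q$ are linear. Permuting the factors and taking linear combinations, we obtain every triple with $c_1+c_2+c_3=0$. Row 7 consists of those with all $c_i\neq 0$; it is the analogue of $D(2,1;a)$.

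For row 8, restrict the map $q$ of type $(1,1,0)$ to the image of $(g,h)\mapsto(g,h,g^{[r]})$. Here $2\la=(1+2^r)\al_1+\al_2$, so $\ft$ contains an element with $\la=0$ and $\al_1=\al_2=1$. It acts on $V$ as $t$ does, and Lemma \ref{gen} applies.

\medskip

{\it (d) Row 9.} For $H$ adjoint, let $V\subseteq\fh$ be the submodule generated by $e_\theta$, and put $q(v):=v^{[2]}$. For $G_2$ we have $V=\fh$, which is simple. Otherwise a proper submodule of $V$ has only the weight $0$ by (A2), so it is central in $\fh$, hence zero. Thus $V=L(\theta)$. Again $\al_i(t)=\la_i$.

\medskip

{\it (e) Row 10.} Put $q(v):=\langle v,\cdot\,\rangle\,v$.

\medskip

{\it (f) Row 11.} We work over $\Z$ first. Let $\SL_4$ act on $V_\Z=\mathrm{Mat}_4(\Z)$ by $A\mapsto gAg^T$. The Lie algebra of $\SL_4/\mu_2$ consists of the traceless matrices in $\mathrm{Mat}_4(\Z)+\Z\cdot\frac12I$. For an alternating matrix $K$, let $K^*$ be its Hodge dual, with the sign chosen so that $KK^*=K^*K=\mathrm{Pf}(K)I$. Write $S=A+A^T$, $K=A-A^T$, and set
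$$ q(A):=\tfrac12\,SK^*=AK^*-\tfrac12\,\mathrm{Pf}(K)\,I . $$
The first expression is traceless and equivariant. The second one shows that $q(A)\in\Lie(\SL_4/\mu_2)$. For $X=SK^*$ we have
$$ XS+SX^T=SK^*S-SK^*S=0,\qquad XK+KX^T=\mathrm{Pf}(K)(S-S)=0, $$
so $q(A)\cdot A=0$. Over $\mathbb C$ this is the Lie superalgebra $P(3)$.

Now reduce modulo $2$. The module $k^4\otimes k^4$ is uniserial. Its proper non-zero submodules are the alternating and the symmetric matrices, and its head is $\bigwedge^2k^4$. For $C$ symmetric we have $[C,A]=CK^*$. Taking $C=E_{12}+E_{21}$ and $K^*=E_{23}+E_{32}$ gives $E_{13}$, which acts non-trivially on the head. So neither submodule is an ideal.

\begin{proposition}\label{exist}
All the supergroups in the table are simple.
\end{proposition}

\begin{proof}
Row 11 has just been treated. In the other rows $t$ acts non-trivially on each composition factor of $V$. This is enough when $V$ is simple. Otherwise a proper non-zero submodule $U$ is $M$ or $M^*$ in rows 1--3, or $k^{2m}\otimes a$ in row 6. Then $[U,V]=[V,V]$ contains $t$, so $U$ is not an ideal.
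\end{proof}

\section{Classification Theorem}

From now on, and up to Theorem \ref{main}, $G=(H,V,q)$ is a simple adjoint supergroup of classical type. The facts (A1)--(A8) on roots and weights are collected in the Appendix.

\subsection{The submodules of $V$}

For an $H$--module $W$, define its {\it prolongation}
$$ \fp(W):=\{\,\varphi\in\Hom(W,\fh)\mid\varphi(w)w=0\ \text{ for all } w\in W\,\}. $$
Its elements satisfy $\varphi(w)z=\varphi(z)w$.

\begin{proposition}\label{isotropic}
Let $U$ be a maximal submodule of $V$, and $W=V/U$. Then $\fh$ acts faithfully on $W$, $q(U)=0$, and $u\mapsto[u,\cdot\,]$ embeds $U$ into $\fp(W)$.
\end{proposition}

\begin{proof}
Filter the Lie algebra $\fg$ by $L_{-1}=\fg$, $L_0=\fh\oplus U$ and
$$ L_{j+1}=\{\,a\in L_j\mid[a,\fg]\subseteq L_j\,\}\qquad(j\geq0). $$
The $L_j$ are $\Z_2$--graded and $H$--stable, and $[L_i,L_j]\subseteq L_{i+j}$. The odd part of $\bigcap L_j$ is a proper ideal of $V$, hence zero. The even part then kills $V$, so it is zero too. Iterated brackets give embeddings
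\begin{equation}\label{gr}
L_j/L_{j+1}\hookrightarrow\Hom\big(W^{\otimes(j+1)},W\big)
\end{equation}
of $\fh$--modules. In particular $L_j/L_{j+1}$ has the parity of $j$.

The kernel of $\fh$ on $W$ is $I=L_1\cap\fh$. It is $H$--stable and acts nilpotently on $V$, so $I\cap\ft=0$. If $I\neq0$, it contains $e_\al$ and $f_\al$ for some root $\al$, and then $[e_\al,f_\al]=0$. Thus $\al^\vee$ is twice a cocharacter, which forces $\al$ to be a short root in a factor $B_n$ ($n\ge1$). Then $I$ contains all the short root spaces of this factor. Half the sum of the coroots of its positive short roots is a cocharacter. Let $z\in\ft$ be its differential. The short roots of this factor take the value $1$ on $z$, and all other roots vanish on $z$.

Hence $[z,\fh]\subseteq I$, and by (A1) $z$ acts on $W$ as a scalar. By \eqref{gr}, it acts as zero on $L_j/L_{j+1}$ for all even $j$. So $\mathrm{ad}\,z$ is nilpotent on $\fh$, contradicting $[z,e_\al]=e_\al$. Therefore $I=0$.

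By \eqref{jac} we have $q(U)V\subseteq U$, so $q(U)=0$. Thus $[u,\cdot\,]$ factors through $W$, and $[u,v]v=q(v)u\in U$ shows that it lies in $\fp(W)$. The kernel of $U\to\fp(W)$ is a proper ideal, hence zero.
\end{proof}

If $M\neq M'$ are maximal submodules, then $V=M+M'$ and $[M\cap M',V]=0$, so $M\cap M'=0$. We are left with three cases:

\smallskip
(I) \ $V=M\oplus M'$, with $M,M'$ simple and $q(M)=q(M')=0$;

(II) \ $V$ is simple;

(III) \ $V$ has a unique maximal submodule $U$, and $U\ne0$.

\begin{lemma}\label{prol}
Let $\fh$ act faithfully on $W=L(\la)$.

(a) If $\la$ is restricted, then $J$ meets every factor, and it contains a short simple root of each factor of type $B$, $C$, $F$. Moreover $[e_\al,f_\al]\ne0$ for all $\al>0$.

(b) If $\fp(W)\ne0$, then $\la$ is restricted, $\la-w_0\la$ is a sum of at most two roots, and $\la$ is minuscule or a root.
\end{lemma}

\begin{proof}
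(a) The first claim follows from (A2). If $[e_\al,f_\al]=0$, then $\al^\vee$ is twice a cocharacter and $\al$ is conjugate to the only short simple root of a factor $B_n$ ($n\geq1$). This simple root would not be in $J$.

(b) Write $W=W_0\otimes W_1$ as in (A1). If $a,b\in W_1$ are independent, both sides of $\varphi(u\otimes a)(v\otimes b)=\varphi(v\otimes b)(u\otimes a)$ must vanish. So $\dim W_1\geq2$ would give $\fp(W)=0$, and $\la$ is restricted.

Let $w,w^-$ be a highest and a lowest weight vector. The space $\{\varphi(w)\mid\varphi\in\fp(W)\}$ is non-zero and $B$--stable, so it contains a $B$--eigenvector $A$. We have $Aw=0$ and $AW\subseteq\fh w$. A $B$--eigenvector in $\ft$ is central and acts as a scalar, so $A\notin\ft$, and $A$ is a root vector. It commutes with the unipotent radical of $B$, hence $Aw^-\ne0$. Now $Aw^-\in\fh w$ shows that $\la-w_0\la$ is a sum of at most two roots. We conclude by (A6).
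\end{proof}

\subsection{The case of two summands}

\begin{proposition}\label{caseI}
In case (I), $G$ belongs to one of the rows 1, 2, 3, 6, and it is determined by $(H,V)$.
\end{proposition}

\begin{proof}
By Proposition \ref{isotropic}, Lemma \ref{prol} applies to both summands. Let $x\in M$ be a highest weight vector, of weight $\la$, and $y\in M'$ a lowest weight vector, of weight $-\mu$. Then $t=[x,y]\neq0$ has weight $\beta=\la-\mu$, and \eqref{jac} gives
\begin{equation}\label{one}
tz=[y,z]\,x\qquad\text{for all } z\in M .
\end{equation}

Suppose $\beta\ne0$. Exchanging $M$ and $M'$ replaces $\beta$ with $w_0\beta$, so we may assume $\beta>0$. Then $\la>\mu$ is not minuscule, so it is a root. As $\mu\ne0$, the weights $\la$ and $\mu$ are the long and the short dominant root. By Lemma \ref{prol}(a) the type is $G_2$. Here $\langle\la,\beta^\vee\rangle=3$, so $t$ sends the lowest weight vector of $M$ to a non-zero vector of weight $-\mu$. This contradicts \eqref{one}, because $\la+\mu$ is not a root.

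So $M'\cong M^*$ and $t\in\ft$. From $tx=q(x)y=0$ we get $\la(t)=0$. For $i\notin J$ we have $f_ix=f_iy=0$, so $\al_i(t)=0$. By \eqref{one}, a weight $\nu$ of $M$ with $\nu(t)\neq0$ has multiplicity one, and $\la-\nu$ is a root. Applying this to $\nu=\la-\al_i-\al_j$ and using (A7), we get $\al_i(t)=\al_j(t)$ for all $i,j\in J$. We rescale $q$ so that this common value is $1$. By Lemma \ref{gen}, $q$ is now determined as a map into $\fgl(V)$. Moreover, {\sl $\la-\nu$ is a root for every weight $\nu$ of $M$ of odd level}.

Assume that some factor is not simply laced. Pick $i\in J$ in it, short if possible. One of the weights $w_0\la$ and $w_0\la+\al_i$ has odd level. Hence there is no other factor, and $2\la$ or $2\la-\al_i$ is a root of odd degree. By (A3) and (A4), $\la$ is $\om_1$ in type $C_n$ or $G_2$.

Assume instead that $\Phi$ is simply laced. A root $\al$ of degree $3$ would give the weight $s_\al\la=\la-3\al$, of level $9$. So there is no such root, hence no weight of level $3$, and $N\le2$ by (A8). If $\la$ were a root we would have $N=4$, so $\la$ is minuscule. By (A5), $M$ is one of $k^m\otimes k^n$, $\bigwedge^2k^n$, $\mathbf{16}$, $\mathbf{27}$, or the natural module of $D_n$.

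Finally, the connected centre of $H$ acts on $M$ and $M^*$ by inverse scalars. So $H$ is its derived group or the product of the latter with $\Gm$. The possibilities for which $t\in\fh$ were determined in constructions (a) and (b).
\end{proof}

\subsection{The case of a highest weight module}

\begin{proposition}\label{caseII}
Let $V$ be generated by a $B$--eigenvector $x$ of restricted weight $\la$. Assume that $V$ is simple or that $\la$ is a root. Then $V$ is simple and $G$ belongs to one of the rows 4, 5, 6, 7, 9, 10. Unless $\Phi=A_1^3$, the map $q$ is determined by $(H,V)$ up to a scalar.
\end{proposition}

\begin{proof}
By Proposition \ref{isotropic}, Lemma \ref{prol}(a) applies to $\la$. Let $y$ be a lowest weight vector. Then $t=[x,y]\ne0$ has weight $\la+w_0\la$. No root is fixed by $w_0$, so $w_0\la=-\la$ and $t\in\ft$. In particular $H$ is semisimple.

If $q(x)\neq0$, then $2\la$ is a root. By (A3), $H=\Sp_{2n}$ and $V=k^{2n}$. As $H$ is transitive on $V\setminus\{0\}$, the value $q(x)$ determines $q$, and we get row 10. Hereafter $q(x)=0$, so that $t$ determines $q$.

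\smallskip

{\it Step 1: the basic constraints.} Put $c_i=\al_i(t)$. As before, $\la(t)=0$ and $c_i=0$ for $i\notin J$; not all $c_i$ vanish. From $tz=[y,z]x+[x,z]y$ we get
\begin{equation}\label{star}
\nu(t)\ne0\quad\Longrightarrow\quad\dim V_\nu\le\#\big(\{\la-\nu,\ \la+\nu\}\cap\Phi\big).
\end{equation}
We also have
\begin{equation}\label{notroot}
c_i\ne0\quad\Longrightarrow\quad 2\la-\al_i\notin\Phi .
\end{equation}
Indeed, if $\gamma=2\la-\al_i$ is a root, then $e_\gamma y$ is a multiple of $f_ix$. But $[x,f_ix]=[f_i,q(x)]=0$, whereas $[x,e_\gamma y]=[e_\gamma,t]=c_i\,e_\gamma$.

\smallskip

{\it Step 2: suppose $c_i\neq c_j$ for some $i,j\in J$.} Apply \eqref{star} and (A7) to $\nu=\la-\al_i-\al_j$. We find that
$$ \delta:=2\la-\al_i-\al_j=2(\la-\om_i-\om_j)+(2\om_i-\al_i)+(2\om_j-\al_j) $$
is a root, and $\delta(t)=c_i+c_j\ne0$. The three summands are dominant, and $2\om_i-\al_i=0$ exactly when $i$ is an isolated vertex of the Dynkin diagram. We use (A3) in each of the following cases.

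If neither $i$ nor $j$ is isolated, then $\la=\om_i+\om_j$, and each of $i,j$ has a single neighbour, which is an end vertex. This leaves only $A_2$. But there $\la(t)=c_1+c_2\neq0$, a contradiction.

If both are isolated, there is exactly one more factor, of type $C_n$, with $\delta=2\om_1$. For $n\ge2$ we would get $\delta(t)=0$. So $\Phi=A_1^3$ and $c_1+c_2+c_3=0$. This is row 7, or row 6 if one of the $c_i$ vanishes.

If only $i$ is isolated, then $\la=\om_i+\om_j$ and $\delta=2\om_j-\al_j$. Let $m$ be the coefficient of $\al_j$ in $\delta$. Then $mc_j=c_i+c_j\ne0$, so $m$ is odd and $c_i=0$. By (A4) we are in row 6, with $H''=\Sp_2$.

\smallskip

From now on we may assume that $c_i=1$ for all $i\in J$. Then $t$ is determined, $\nu(t)$ is the parity of the level of $\nu$, and $N$ is even. It remains to find $\la$.

\smallskip

{\it Step 3: $J$ does not contain a long and a short root of the same factor.} Suppose it does. In type $G_2$, the weight $\nu=s_2s_1\la=\la-\al_1-2\al_2$ has level $3$. The $G_2$--components of $\la\mp\nu$ are $\al_1+2\al_2$ and $9\al_1+4\al_2$, against \eqref{star}.

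In types $B$, $C$, $F$, choose a long $j\in J$ and a short $i\in J$ with no element of $J$ between them. Let $\sigma$ be the sum of the simple roots on the path from $j$ to $i$. It is a short root of degree $2$, with $(\la,\sigma)=3$ and $(\al_j,\sigma)=2$. So
$$ \nu=s_\sigma(\la-\al_j)=\la-\al_j-\sigma $$
is a weight of level $3$. Now $\la-\nu$ has norm $10$, and $\la+\nu$ has product $4$ with the short root $\sigma-\al_j$. Neither is a root, against \eqref{star}.

By Lemma \ref{prol}(a), $J$ therefore consists of short roots outside the factors $G_2$.

\smallskip

{\it Step 4: no factor is $G_2$.} Now $\deg\al=(\la,\al)$, long roots have even degree, and $N=2(\la,\la)$. Suppose $N\ge6$. By (A8) there is a weight of level $3$. By \eqref{star} there is then a short root of degree $3$ or $N-3$, and by (A8) there is one of degree $3$.

Let $\al$ be any root of degree $3$. The weight $s_\al\la=\la-3\al$ has level $9$. So $N\ge10$, and $2\la-3\al$ is a root by \eqref{star}. This gives $3\langle\al,\al_l^\vee\rangle\ge-2$ for all $l$, so $\al$ is the highest short root of its factor. By (A8), no short root can then have degree greater than $3$. But a weight of level $5$ yields a short root of degree $5$ or $N-5$. This contradiction shows that $(\la,\la)$ is $1$ or $2$.

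We now read off $\la$ from (A5). The weights of norm $1$ are those of the natural modules of $C_n$ and $D_n$ ($n\ge2$, with $D_2=A_1^2$), and \eqref{notroot} excludes them. If $\la$ is minuscule of norm $2$, its components can be grouped so that their norms are $1+1$, or $\frac32+\frac12$, or $2$. These give rows 6, 4, 5. Otherwise $\la$ is the highest short root, and the type is not $A_1$ or $B_n$, since $\la$ is restricted and $J$ is short.

\smallskip

{\it Step 5: some factor is $G_2$.} If $\Phi=G_2$, then $\la=\om_2$ by Step 3 and \eqref{notroot}. Otherwise $V=L(\la')\otimes L(\la'')$, where $\la'$ is $\om_1$ or $\om_2$ of $G_2$. Call a weight of $L(\la')$ {\it inner} if it differs from $\pm\la'$, and likewise for $\la''$. By \eqref{star}, the levels of an inner weight of $L(\la')$ and of an inner weight of $L(\la'')$ have the same parity.

We have $\deg2\la'=4$, so $\deg2\la''$ is even. Hence both modules have an inner weight of level $1$, and all inner weights have odd level. This excludes $\la'=\om_2$, for which $\al_1$ has level $2$. If $\la''$ involves no factor $G_2$, then $\deg 2\la''=2$ by (A8), so $\la''$ has norm $1$. If it involves a factor $G_2$, it involves no other one, since changing the sign of the $G_2$--component would give an inner weight of level $4$. Then $\la''=\om_1$ by symmetry. In both cases we get row 6.

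\smallskip

{\it Step 6: $\la$ is the root $\theta$ of row 9.} Here $H$ is adjoint. Compose the projection $V\to L(\theta)$ with the map of construction (d). The result has the same $t$ as $q$, so it equals $q$ by Lemma \ref{gen}. Hence the radical of $V$ is an ideal, and so it is zero.
\end{proof}

\begin{proposition}\label{twist}
If $V$ is simple and its highest weight is not restricted, then $G$ belongs to row 8, and it is determined by $(H,V)$.
\end{proposition}

\begin{proof}
Write $V=W_0\otimes W_1$ as in (A1), with $\dim W_1\ge2$. For independent $a,b\in W_1$, the identity $q(u\otimes a)(v\otimes b)=[u\otimes a,v\otimes b](u\otimes a)$ shows that $q(u\otimes a)=0$. If $\dim W_1\geq3$, the second identity in \eqref{jac} gives in the same way $[V,V]=0$. So $\dim W_1=2$.

The bracket $[u\otimes a,v\otimes b]$ is alternating in $a,b$, so $q$ is invariant under $\SL(W_1)$. Thus $(H\cdot\SL(W_1),V,q)$ is a simple adjoint supergroup of classical type, with restricted highest weight and at least two factors. The root of $\SL(W_1)$ vanishes on $t\in\fh$. By Step 2 above, this supergroup is in row 6, with $H''=\SL(W_1)$.

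Since $\fh$ is faithful on $W_0$, the groups $H$ and $H'$ have the same root system. Since $H$ acts irreducibly (projectively) on $W_1$, there is a factor $A_1$. So $H'=\SO_4$, and $W_1$ is a Frobenius twist of the natural module of one factor.
\end{proof}

\subsection{The sporadic case}

\begin{proposition}\label{caseIII}
In case (III), $G$ is the supergroup of row 11.
\end{proposition}

\begin{proof}
Let $W=V/U=L(\la)$, with highest and lowest weight vectors $w,w^-$, and regard $U$ as a submodule of $\fp(W)$. The weights of $U$ are congruent to $-\la$ modulo $Q$, and $V$ is indecomposable. So $2\la\in Q$, and $H$ is semisimple. By Lemma \ref{prol}, $\la$ is minuscule or a root; hence $w_0\la=-\la$.

Let $-\mu$ be a minimal weight of $U$, and $\varphi\neq0$ a vector of that weight. It is a $B^-$--eigenvector, so $\varphi(w)\ne0$ and $\la-\mu\in\Phi\cup\{0\}$. Suppose that $\mu\le\la$ for every such $\mu$. Then $\la$ is the highest weight of $V$, and a lift of $w$ generates $V$. So $V$ is simple, either because $\la$ is minuscule or by Proposition \ref{caseII}. This is absurd. We may therefore choose $\mu=\la+\gamma$ with $\gamma>0$ and $\varphi(w)=f_\gamma$.

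\smallskip

We claim that {\sl $U$ contains no $B$--eigenvector $\psi$ of weight $\mu$}. Otherwise we may assume $\psi(w^-)=e_\gamma$. As $\mu$ is not minuscule, $\la+\mu$ is not a root by (A3). So $\psi(w)=0$. Since $[\varphi,\psi]=0$, identity \eqref{jac} gives $f_\gamma\cdot\psi=\varphi(w)\cdot\psi=\psi(w)\cdot\varphi=0$. Evaluating at $w^-$ we get $[f_\gamma,e_\gamma]=0$, against Lemma \ref{prol}(a).

\smallskip

In particular $w_0\mu\ne-\mu$, so $w_0\gamma\ne-\gamma$. Hence $\gamma$ lies in a factor of type $A_n$, $D_n$ with $n$ odd, or $E_6$. From $f_\gamma w=\varphi(w)w=0$ we see that $(\la,\gamma)$ is even, and as $\gamma\ne\la$ it is zero. For $i\notin J$ we have $[f_i,f_\gamma]=\varphi(f_iw)=0$. So $\gamma$ is the highest root of a connected component of the complement of $J$ in the diagram, and $-w_0$ moves this component.

Among self-dual minuscule weights and highest roots, this happens only for $\om_l$ in $A_{2l-1}$ with $l\geq2$. Now $2\om_l$ is not a sum of fewer than $l$ roots, so Lemma \ref{prol}(b) gives $\Phi=A_3$ and $\la=\om_2$. Then $\mu$ is $2\om_1$ or $2\om_3$. The dominant weights of $V$ are thus among $\om_2,2\om_1,2\om_3$, and by the claim exactly one of the last two occurs.

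\smallskip

Up to the diagram automorphism, $V$ has the same set of weights as $E\otimes E$, where $E=k^4$. So $V$ is a polynomial $\GL_4$--module of degree $2$, and $\Hom_H(E\otimes E,V)=V_{\om_2}$ (see \cite{ja}, II.A). A lift of $w$ generates $V$, so $V$ is a quotient of $E\otimes E$: it is either $S^2E$ or $E\otimes E$. In the first case $U=E^{[1]}$, so $\varphi$ commutes with all root vectors. Its kernel contains $w^-$, because $\la+\mu\notin\Phi$, but not $w$. This contradicts (A1). Hence $V=E\otimes E$.

\smallskip

Now $U$ is the module of symmetric tensors, which is generated by $\varphi$, and $\varphi$ is determined by $\varphi(w)\in kf_\gamma$. So the bracket on $U\times V$ is unique up to a scalar. After rescaling, the difference $q'$ between $q$ and the map of construction (f) factors through $W$. If $q'\neq0$, then $(H,W,q')$ is simple by \eqref{jac}. But $(\SL_4,\bigwedge^2k^4)$ does not occur in Proposition \ref{caseII}. So $q'=0$.
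\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Over an algebraically closed field of characteristic two, the simple adjoint supergroups of classical type are exactly those in the table of \S\ref{constr}. Two of them are isomorphic if and only if their pairs $(H,V)$ are, with one exception: for $\SL_2^3$ acting on $\mathbf2\otimes\mathbf2\otimes\mathbf2$, the isomorphism classes correspond to the points $(c_1:c_2:c_3)$ of the line $c_1+c_2+c_3=0$, up to permutation.
\end{theorem}

\begin{proof}
Existence is Proposition \ref{exist}. Completeness and uniqueness follow from Propositions \ref{caseI}, \ref{caseII}, \ref{twist} and \ref{caseIII}. In the exceptional case, $t$ determines $q$, and the numbers $\al_i(t)$ are intrinsic up to their order and a common factor.
\end{proof}

\begin{observation}
The odd part $V$ is completely reducible except in row 11. The supergroups in row 8 are pairwise non-isomorphic, although they have the same even subgroup $\SO_4$ and the same Lie superalgebra. So a uniqueness theorem in characteristic two has to take into account the action of the {\sl group} $G_0$ on the odd part.
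\end{observation}

\subsection{Chevalley supergroups and reduction modulo two}

Let now $\fg$ be a complex simple Lie superalgebra of classical type with $\fg_1\neq0$. We use the notation of \cite{ka}, and take $a\in\mathbb Q$ for $D(2,1;a)$. A {\it model} of $\fg$ is a triple $(H,V,q)$ over $\Z$, with $H$ split reductive and $V$ a lattice, whose complexified Lie superalgebra is $\fg$. By \cite{ga2} it defines a supergroup over $\Z$. The Chevalley supergroups of \cite{fg1} are examples.

\begin{theorem}
The Lie superalgebra $\fg$ has a model whose base change to $k$ is simple if and only if $\fg$ is none of the following:
$$ B(m,n)\ \ (m\ge1),\qquad G(3),\qquad P(n)\ \ (n\ne3),\qquad Q(n)\ \ (n\text{ odd}). $$
For $P(3)$ such a model exists, but it is not a Chevalley supergroup.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, the odd part of a simple supergroup is simple, or has two composition factors of equal dimension, or is uniserial of dimension $16$. The composition factors of $k\otimes V$ depend only on the character of $\fg_1$. Their dimensions are $4mn$ and $2n$ for $B(m,n)$, $12$ and $2$ for $G(3)$, and $(n+1)^2-2$ and $1$ for $Q(n)$ with $n$ odd. For $P(n)$ there are three factors, of total dimension $(n+1)^2$. This proves the negative statements.

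For $P(3)$ we have construction (f). The lattice of a Chevalley supergroup of this type is instead a direct sum, of ranks $10$ and $6$, so its reduction is not simple.

In the remaining types, $\fg_1$ is minuscule, or a sum of two dual minuscule modules on which $q$ vanishes, or $\mathfrak{sl}_{n+1}$ with $n$ even. Let the character lattice of $H$ be generated by the weights of $\fg_1$, and take a stable lattice in each summand. Rescale $q$ so that it is integral and non-zero modulo $2$. Over $k$ each summand stays simple, and $\fh$ acts faithfully on it. By \eqref{jac} the bracket is non-zero, and simplicity follows as in Proposition \ref{exist}.
\end{proof}

\appendix

\section{Roots and weights}

We collect here the facts used above. The first two are classical theorems of Curtis and Steinberg; see \cite{ja}, II.3, and \cite{st}, \S11.

\medskip

{\bf (A1)} We have $L(\la)=W_0\otimes W_1$, as modules for a covering group of $H$, with $W_0$ simple of restricted highest weight and $W_1$ a Frobenius twist of a simple module. The algebra $\fh$ acts through $\fgl(W_0)\otimes1$, and the root vectors already act irreducibly on $W_0$. The weight $\la$ is restricted if and only if $\dim W_1=1$.

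\medskip

{\bf (A2)} Consider a factor of type $B$, $C$ or $F$. Its short root vectors generate a submodule of $\fh$ whose non-zero weights are the short roots. They act as zero on $L(\la)$ if $\la_i=0$ for all short $\al_i$ in the factor. By the special isogeny, a subsystem whose dual is closed is the root system of a reductive subgroup containing $T$. This applies to the short roots, and to $B_3B_1\subset B_4$.

\medskip

The next three facts are read off the tables in \cite{bo}. Lists are given up to isomorphism of diagrams, with $C_1=A_1$, $C_2=B_2$ and $D_3=A_3$.

\medskip

{\bf (A3)} A dominant root is a fundamental weight, except for $\om_1+\om_n$ in $A_n$ and $2\om_1$ in $C_n$.

\medskip

{\bf (A4)} Let $\al_i$ be short, or belong to $G_2$. If $2\om_i-\al_i$ is a root in which $\al_i$ has odd coefficient, then $\om_i$ is $\om_1$ in $C_n$ ($n\ge2$), $D_n$ ($n\ge3$) or $G_2$. Indeed, for $\al_i$ short, $2\om_i-\al_i$ is the sum of the neighbouring fundamental weights. The only further case in which it is a root is $\om_3$ in $B_3$, where the coefficient is $2$.

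\medskip

{\bf (A5)} The number $N$ is additive over the factors. For simply laced minuscule weights it equals $\min(l,n-l)$ for $\bigwedge^lk^n$, $2$ for the natural module of $D_n$, $\lfloor n/2\rfloor$ for a half-spin module of $D_n$, $2$ for $E_6$, and $3$ for $E_7$.

The self-dual minuscule weights of one factor with norm at most $2$ are:
\begin{center}
\begin{tabular}{c|l}
$1/2$ & $(A_1,\om_1)$\\
$1$ & $(C_n,\om_1)$, $n\ge2$; \ $(D_n,\om_1)$, $n\ge3$\\
$3/2$ & $(A_5,\om_3)$, $(B_3,\om_3)$, $(D_6,\om_6)$, $(E_7,\om_7)$\\
$2$ & $(A_7,\om_4)$, $(B_4,\om_4)$, $(D_8,\om_8)$
\end{tabular}
\end{center}
A non-zero dominant weight that is not minuscule has product at least $2$ with the highest short root. So its norm is at least $2$, with equality only for that root.

\medskip

{\bf (A6)} {\sl Let $\la$ be restricted and non-zero on every factor. If $\la-w_0\la$ is a sum of at most two roots, then $\la$ is minuscule or a root.}

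If $\la$ is not minuscule on some factor, then $\la-w_0\la$ pairs to at least $4$ with its highest coroot. So both roots lie in that factor, and there is no other factor. In the simply laced case both roots must be the highest one, and then so is $\la$, being restricted. In types $B_n$ and $C_n$, the absolute values of the standard coordinates of $\la$ have sum at most $2$, and for $B_n$ each is at most $1$. This leaves only roots and minuscule weights. In types $F_4$ and $G_2$, the weight $\la$ lies in $Q$ and is no longer than a long root, so it is a root.

\medskip

{\bf (A7)} {\sl For distinct $i,j\in J$, the weight $\la-\al_i-\al_j$ occurs in $L(\la)$, and it has multiplicity $2$ if $\al_i+\al_j$ is a root.}

If $i,j$ are not adjacent, this weight is $s_is_j\la$. Otherwise, let $-a$ and $-b$ be the two Cartan integers. Applying the two raising operators to $f_if_jx$ and $f_jf_ix$ gives a matrix of determinant $(1+a)(1+b)-1$. This is odd, because $a=1$ or $b=1$.

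\medskip

{\bf (A8)} {\sl Let $\la$ be restricted, assume that no factor is $G_2$, and let $J$ consist of short roots. Then $L(\la)$ has weights of all levels $0,1,\dots,N$. Moreover, below a short root of degree $d>0$ there are short roots of all degrees $1,\dots,d$.}

For the second claim, descend to a simple root by simple reflections; each step subtracts a simple root. For the first, let $\Phi_s$ be the simply laced system of short roots, and let $\Gamma$ be the group generated by the long simple reflections, which fixes $\la$. The Weyl group is the semidirect product of that of $\Phi_s$ by $\Gamma$, and the simple roots of $\Phi_s$ are the $\Gamma$--conjugates of the short $\al_i$. So they have degree $0$ or $1$, and $\la$ is restricted for the subgroup with roots $\Phi_s$. By (A1), the simple module of highest weight $\la$ for this subgroup is spanned by the vectors obtained from the highest one by applying its negative simple root vectors repeatedly. Its weights are weights of $L(\la)$ and include $w_0\la$, which proves the claim.

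\end{document}
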